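\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[a4paper,text={6.1in,8.6in},centering]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ee}{\mathbf{e}}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Prescribed valuations]{Catalan numbers with prescribed prime valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11A63, 11B65, 28A80}
\keywords{Catalan numbers, carries, collisions, covering property}

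\begin{abstract}
We construct Catalan numbers with exactly prescribed valuations at any finite
set of primes, in the open range where an independence heuristic predicts that
they exist. This proves a conjecture of Drmota and Spiegelhofer.
\end{abstract}

\maketitle

\section{Carries, valuations and collisions for the Catalan numbers}

By a theorem of Kummer, the exponent $\nu_p$ of a prime $p$ in $\binom{2n}{n}$
is the number of carries in the base $p$ addition $n+n$. For one prime this
makes the valuations of $\binom{2n}{n}$, and of the Catalan numbers
$$
C_n=\frac1{n+1}\binom{2n}{n},
$$
accessible to probabilistic methods (see~\cite{DK}). For several primes one has
to control the expansions of a single integer in several bases. Erd\H{o}s,
Graham, Ruzsa and Straus~\cite{EGRS} showed that the valuations at two odd
primes vanish together infinitely often. Graham asked whether this happens for
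$3,5,7$. For any number of sufficiently large primes, the valuations can be made
simultaneously small~\cite{CMS,BC}. These last results give upper bounds for the
valuations, and do not prescribe them.

Exact values have been studied mainly for the sum of digits $s_p$.
Drmota~\cite{Dr} proved a local limit theorem for two coprime bases, which
describes the values near the mean. The means of $s_2$ and $s_3$ are far apart,
so a \emph{collision} $s_2(n)=s_3(n)$ is a rare event. Spiegelhofer~\cite{Sp}
proved that there are infinitely many collisions. Drmota and
Spiegelhofer~\cite{DS} then showed that $(s_2,s_3)$ attains all large pairs in
any interior cone; see also~\cite{Je} for other pairs of bases.
In~\cite[\S1.1]{DS} they posed the following.
\begin{enumerate}[leftmargin=0.6cm,itemsep=0.1cm]
\item[-] \emph{Conjecture.} For all integers $a,b\geq1$ there are infinitely
many $n$ with $a\,\nu_2(C_n)=b\,\nu_3(C_n)$.
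\item[-] \emph{Problem.} Does $(\nu_2(C_n),\nu_3(C_n))$ attain every large pair
of integers in a given closed subcone of the open quadrant?
\end{enumerate}
They also asked about other primes, and pointed out the difficulty of moving two
or more bases away from their means at once. We answer both questions, and we
obtain a result for any number of primes.

Throughout, $p_1,\dots,p_r$ are distinct primes, $r\geq2$ and $P=p_1\cdots p_r$.

\subsection{Interior cones}
The first theorem concerns sets of primes for which every direction is attained.

\begin{mainthm}\label{thmA}
Assume that $r=2$, or that $r\leq4$ and all the $p_i$ are odd. For every
$\varepsilon>0$ there is $k_0$ with the following property. If $k\in\Z^r$
satisfies $\max k_i\geq k_0$ and $\min k_i\geq\varepsilon\max k_i$, then there
is $n$ such that
$$
\nu_{p_i}(C_n)=k_i\qquad\text{for } i=1,\dots,r.
$$
\end{mainthm}

For the primes $2$ and $3$ this solves the problem above, and the choice
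$k=(bj,aj)$ with $j\to\infty$ proves the conjecture. For $3,5,7$ it shows that
every large power of $105$ exactly divides some Catalan number.

\subsection{Any number of primes}
Put $\alpha_p=\lceil p/2\rceil$ and $\beta_p=\lfloor p/2\rfloor$, and let
$H(z)=-z\log z-(1-z)\log(1-z)$. For $0\leq f\leq1$ define
\begin{equation}\label{eq:entropy}
H_p(f)=\max_{0\leq w\leq\min\{f,1-f\}}
\Big[fH\Big(\frac wf\Big)+(1-f)H\Big(\frac w{1-f}\Big)
+(1-2w)\log\alpha_p+2w\log\beta_p\Big],
\end{equation}
with the terms at $f=0,1$ understood by continuity. This is the entropy of the
base $p$ words that have a proportion $f$ of carries. We call
$\kappa_p(f)=1-H_p(f)/\log p$ their \emph{codimension}. Set
$$
D(x)=1-\sum_{i=1}^r\kappa_{p_i}(x_i\log p_i),\qquad
\Omega=\{x\in\R^r:\ 0<x_i\log p_i<1\text{ for all }i,\ D(x)>0\}.
$$
If the bases behaved independently, about $N^{D(x)}$ integers $n\leq N$ would
have valuations $x_i\log N$. This is the heuristic that Pomerance~\cite{Po}
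applied to Graham's question. We prove the predicted lower bound on all
of~$\Omega$.

\begin{mainthm}\label{thmB}
Let $\mathcal K\subset\Omega$ be compact and $\varepsilon>0$. For all large $N$
and all $k\in\Z^r$ with $k/\log N\in\mathcal K$,
$$
\#\Big\{n\leq N:\ \nu_{p_i}(C_n)=\nu_{p_i}\Big(\tbinom{2n}{n}\Big)=k_i
\text{ for }i=1,\dots,r\Big\}\ \geq\ N^{D(k/\log N)-\varepsilon}.
$$
\end{mainthm}

For instance, every large power of $210$ exactly divides some Catalan number
(see \S\ref{s:real}). No linear independence of the numbers $1/\log p_i$ is
assumed. We do not prove a matching upper bound. Nor do we treat the boundary
$x_i=0$, so Graham's question is not answered here.

\subsection{Short intervals}
The last digits of $n$ are chosen with the help of a local limit theorem. It has
to hold on an interval in arbitrary position. For $t>0$ let $Y_i(n)$ be the
number of $j\geq1$ with $p_i^j\leq e^t$ and $\{n/p_i^j\}\geq1/2$. Put
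$$
\mu_i=\frac1{2\log p_i},\qquad \sigma_i^2=\frac{\alpha_{p_i}}{4\beta_{p_i}\log p_i}.
$$

\begin{mainthm}\label{thmC}
Fix $c_*>0$. Let $I\subset[0,\infty)$ be an interval with
$c_*e^t\leq|I|\leq e^t$, and let $n$ be uniformly distributed on $I\cap P\Z$.
As $t\to\infty$, uniformly in $I$ and in $v\in\Z^r$,
$$
\mathbb P(Y(n)=v)=\prod_{i=1}^r\frac1{\sqrt{2\pi\sigma_i^2t}}
\exp\Big(-\frac{(v_i-\mu_it)^2}{2\sigma_i^2t}\Big)+o(t^{-r/2}).
$$
\end{mainthm}

For sums of digits, local limit theorems near the mean are proved
in~\cite{Dr,DS} for two bases and in~\cite{LT} for primes in several bases. Our
proof uses the Fourier inversion scheme of~\cite{Dr,DS}, and its estimates go
back to~\cite{Ge,Be,Ki}.

\subsection{Structure of the paper}
Section~\ref{s:outline} explains the method. Section~\ref{s:prel} collects facts
on carries and states the two external results that we use.
Section~\ref{s:crit} gives a criterion for exact values in terms of a covering
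property, and Section~\ref{s:constr} establishes this property.
Theorems~\ref{thmA} and~\ref{thmB} are deduced in Section~\ref{s:real}.
Theorem~\ref{thmC} is proved in the appendix, independently of
Sections~\ref{s:crit}--\ref{s:real}.

\section{Outline of the method to yield prescribed valuations}\label{s:outline}

As in~\cite{EGRS,BC}, we locate $n$ in a nested sequence of intervals, starting
from its leading digits.

\subsection{Covering}
Asking for a given frequency of carries confines $n$ to a Cantor set in each
base. After rescaling, the current interval becomes a segment in a torus, and we
want it to meet the product of these Cantor sets. The segment has an
\emph{offset} and a \emph{direction}. Following such relative positions under
rescaling is the point of view of Moreira and Yoccoz~\cite{MY}. The directions
form an orbit of a rotation. An average over directions, in the spirit of
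Kaufman~\cite{Ka}, shows that for most of them all but an exponentially small
proportion of the offsets are favorable.

\subsection{Unfavorable offsets}
The offsets are determined by the earlier choices, so they might all be
unfavorable. When this happens at some step, we translate the Cantor sets by an
element of a short list. This spoils the carries in that step, but it keeps the
number of continuations unchanged. The resulting tree is then almost as large as
the slicing theorem of Corso and Shmerkin~\cite{CS} permits. Branches with many
unfavorable offsets obey a smaller bound, so they form a minority.

\subsection{Exact values}
We can therefore aim at any frequency in $\Omega$. By aiming slightly too high
or too low, we keep the accumulated error bounded. Theorem~\ref{thmC} removes
this error on a final interval of bounded length.

\section{Preliminaries}\label{s:prel}

We write $\T=\R/\Z$ and $\ee(z)=\exp(2\pi iz)$. The distance from $z$ to $\Z$ is
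$\|z\|$, and vectors carry the maximum norm.

\subsection{Carries}
For real $u\geq0$ and $j\geq0$, let $d_j(u)=\lfloor u/p^j\rfloor\bmod p$. Let
$c_{p,j}(u)$ be $1$ if $\{u/p^j\}\geq1/2$, and $0$ otherwise. By Legendre's
formula,
$$
V_p(n):=\sum_{j\geq1}c_{p,j}(n)=\nu_p\Big(\tbinom{2n}{n}\Big).
$$
If $p\mid n$, this is also $\nu_p(C_n)$. Two properties follow from the
definition.
\begin{enumerate}[label=(C\arabic*),ref=C\arabic*,itemsep=0.1cm]
\item\label{C1} We have $c_{p,j+1}=1$ if and only if $2d_j+c_{p,j}\geq p$. Thus,
whatever $c_{p,j}$ is, $\alpha_p$ values of $d_j$ give $c_{p,j+1}=c_{p,j}$ and
$\beta_p$ values give $c_{p,j+1}\neq c_{p,j}$. The digit $d_j=0$ forces
$c_{p,j+1}=0$.
\item\label{C2} The functions $c_{p,j}$ with $j\geq J$ are right-continuous and
jump only at points of $\frac12p^J\Z$.
\end{enumerate}
For $0\leq s\leq t\leq\infty$, let $V(u;s,t)\in\Z^r$ have the coordinates
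$$
V_i(u;s,t)=\sum_{s<j\log p_i\leq t}c_{p_i,j}(u).
$$

\subsection{Words with a given number of carries}
The bracket in~\eqref{eq:entropy} is concave in $(f,w)$. Hence $H_p$ is concave,
and it is continuous on $(0,1)$. Moreover $H_p(f)=H_p(1-f)$,
$H_p(0)=\log\alpha_p$ and $H_p(1/2)=\log(\alpha_p+\beta_p)=\log p$. So $\Omega$
is open, $D$ is continuous on it, and
\begin{equation}\label{eq:convex}
0\leq\kappa_p(f)\leq|1-2f|\,\kappa_p(0),\qquad
\kappa_p(0)=1-\frac{\log\lceil p/2\rceil}{\log p}.
\end{equation}

\begin{lem}\label{l:words}
For $0<f<1$ let
$$
\mathcal A(p,f,h)=\{0\leq a<p^h:\ p\mid a,\ V_p(a)=\lfloor fh\rfloor\}.
$$
As $h\to\infty$, this set has at least $\exp(h(H_p(f)-o(1)))$ elements, all of
them in $[1,p^h-2]$. If the digits $d_{j_0},\dots,d_{j_0+h-1}$ of a real number
$u$ form one of its elements, then
$\sum_{j_0<j\leq j_0+h}c_{p,j}(u)=\lfloor fh\rfloor$.
\end{lem}

\begin{proof}
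Let $l=\lfloor fh\rfloor$ and $v=\lfloor wh\rfloor$, where $0<w<\min\{f,1-f\}$.
Count the words with $d_0=0$ whose sequence $c_{p,1},\dots,c_{p,h}$ has $l$ ones
and consists of $v$ runs of zeros and $v$ runs of ones. By~\eqref{C1} their
number is
$$
\binom{l-1}{v-1}\binom{h-l-1}{v-1}\alpha_p^{h-2v}\beta_p^{2v-1}.
$$
Stirling's formula gives the lower bound. The elements are nonzero multiples of
$p$ once $l\geq1$. The last assertion follows from~\eqref{C1}, since
$d_{j_0}=0$.
\end{proof}

\subsection{Slices of invariant sets}
The following theorem extends to several bases the solution by Shmerkin and Wu
of Furstenberg's slicing conjecture.

\begin{thm}[{Corso--Shmerkin~\cite[\S1.6]{CS}}]\label{t:CS}
Let $b_1,\dots,b_r\geq2$ be pairwise multiplicatively independent integers. Let
$A_i\subset\T\simeq[0,1)$ be closed sets with $b_iA_i\subset A_i$, and let
$$
s>\max\Big\{0,\ \sum_i\dim_HA_i-(r-1)\Big\}.
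$$
For each $R\geq1$ there is $C$ such that, for all affine maps $g_i:\R\to\R$ with
slopes in $[1/R,R]$ and all $0<\eta\leq1$, the set $\bigcap_ig_i(A_i)$ is covered
by $C\eta^{-s}$ intervals of length $\eta$.
\end{thm}

We need it for approximate intersections.

\begin{lem}\label{l:tube}
Let $b_i$, $A_i$, $s$ and $R$ be as above. There is $C$ such that, for all
$\rho\in[1/R,R]^r$, $y\in\T^r$ and $0<\eta\leq1$, the set
$$
E_\eta(\rho,y)=\{v\in[0,1]:\ \dist(y_i+\rho_iv,A_i)\leq\eta\text{ for all }i\}
$$
is covered by $C\eta^{-s}$ intervals of length $\eta$.
\end{lem}

\begin{proof}
We may assume that $R$ is an integer with $R^2\geq\max b_i$. Let $M(\eta)$ be
the supremum of the covering numbers in question. Take $s'<s$ still satisfying
the hypothesis on $s$. The set $E_0(\rho,y)$ lies in a bounded number of
intersections as in Theorem~\ref{t:CS}. So for small $\tau$ it is covered by at
most $\tau^{-s'}$ open intervals of length $\tau$. Fix such a $\tau<R^{-2}$ with
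$R^2\tau^{-s'}\leq(R^2/\tau)^s$. By compactness of the set of pairs $(\rho,y)$,
there is $0<\eta_1<\tau/R^2$ such that every $E_{\eta_1}(\rho,y)$ has a cover of
the same kind.

On an interval of this cover write $v=v_0+\tau v'$ with $v'\in[0,1]$. Choose
integers $m_i\geq0$ with $b_i^{m_i}\tau\rho_i\in[1/R,R]$, so that
$b_i^{m_i}\leq R^2/\tau$. Multiplying the $i$-th coordinate by $b_i^{m_i}$, we
see that $v\in E_\eta(\rho,y)$ implies $v'\in E_{R^2\eta/\tau}(\rho',y')$ for an
admissible pair $(\rho',y')$. Therefore
$$
M(\eta)\leq R^2\tau^{-s'}M(R^2\eta/\tau)\leq(R^2/\tau)^sM(R^2\eta/\tau)
\qquad\text{for }\eta\leq\eta_1.
$$
Since $M$ is bounded on $[\eta_1,1]$, iteration proves the lemma.
\end{proof}

The second external result is the Tur\'an--Nazarov inequality~\cite{Na}. We use
it in the following form. Fix distinct real numbers $\lambda_1,\dots,\lambda_r$.
There is $C$ such that every $\Phi(s)=\sum a_ie^{\lambda_is}$ satisfies
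\begin{equation}\label{eq:TN}
\sup_\Delta|\Phi|\leq C\,(|\Delta|/|E|)^{r-1}\sup_E|\Phi|
\end{equation}
for all intervals $\Delta\subset[0,1]$ and all sets $E\subset\Delta$ of positive
measure.

\section{Criterion: exact values from a covering property}\label{s:crit}

A \emph{level} is a nonnegative integer multiple of $\log p_1$. A \emph{node} of
level $t$ is an interval $[je^t,(j+1)e^t)$ with $j\geq0$ an integer.

\begin{defi}[covering property]
A point $x\in\Omega$ has the \emph{covering property} if for every
$\varepsilon>0$ there is $T_0$ such that the following holds for all levels
$t\geq T\geq T_0$. Every node of level $t$ contains at least
$e^{(D(x)-\varepsilon)T}$ nodes $I'$ of level $t-T$ with
$$
|V(u;t-T,t)-xT|\leq\varepsilon T\qquad\text{for all }u\in I'.
$$
\end{defi}

\begin{thm}[criterion for exact values]\label{t:crit}
Assume that all points near $x\in\Omega$ have the covering property, and let
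$0<\varepsilon<D(x)$. There is $\eta_0>0$ such that, for all large $N$ and all
$k\in\Z^r$ with $|k-x\log N|\leq\eta_0\log N$, at least $N^{D(x)-\varepsilon}$
integers $1\leq n\leq N$ satisfy $P\mid n$ and $V(n;0,\infty)=k$.
\end{thm}

\begin{proof}
Fix a level $t_*$ with $e^{t_*}>2r$. A \emph{cell} of level $t$ is a node of
level $t-t_*$ on which $V(\,\cdot\,;t,\infty)$ is constant. By~\eqref{C2}, this
function has at most $2r$ jumps in a node of level $t$. So every node of level
$t\geq t_*$ contains a cell of level $t$.

Choose $\eta>0$ so that each of the points $x+\eta v$, $v\in\{\pm1\}^r$, has the
covering property and satisfies $D(x+\eta v)\geq D(x)-\varepsilon/4$. Fix a
large level $T$. Let $I$ be a cell of level $t\geq T+t_*$. Apply the covering
property to the node $I$, with $T-t_*$ in place of $T$, and pick a cell in each
of the resulting nodes. The term $V(u;t-t_*,t)$ is bounded. Thus, for each $v$,
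we obtain at least $e^{(D(x)-\varepsilon/2)T}$ cells $I'\subset I$ of level
$t-T$ with
\begin{equation}\label{eq:step}
|V(I';t-T,\infty)-V(I;t,\infty)-(x+\eta v)T|\leq\eta T/4.
\end{equation}

Next fix a level $m\geq t_*$ so large that the following holds. For every cell
$I$ of level $m$ and every $z\in\Z^r$ with $|z-m\mu|\leq2\eta T$, some
$n\in I\cap P\Z$ has $V(n;0,m)=z$. This is possible by Theorem~\ref{thmC} with
$c_*=e^{-t_*}$.

Put $\eta_0=\eta/8$. Given $N$ and $k$, let
$$
S=\lfloor(\log N-m)/T\rfloor,\qquad t_0=m+ST,\qquad x^*=\frac{k-m\mu}{ST}.
$$
For large $N$ we have $|x^*-x|\leq\eta/4$. We start from the cell
$[e^{t_0-t_*},2e^{t_0-t_*})\subset[1,N]$ of level $t_0$, on which
$V(\,\cdot\,;t_0,\infty)=0$. Define the error of a cell $I$ of level $t_0-jT$ by
$$
\mathrm{err}(I)=V(I;t_0-jT,\infty)-jTx^*.
$$
At each step use~\eqref{eq:step}, with $v_i=-1$ if $\mathrm{err}_i(I)>0$ and
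$v_i=1$ otherwise. The $i$-th error then changes by an amount of sign $v_i$ and
of size at most $3\eta T/2$. Hence $|\mathrm{err}|\leq2\eta T$ at all times.

After $S$ steps we have at least
$e^{(D(x)-\varepsilon/2)ST}\geq N^{D(x)-\varepsilon}$ disjoint cells of level
$m$. On each of them $z=k-V(I;m,\infty)$ equals $m\mu-\mathrm{err}(I)$. By the
choice of $m$, each contains an integer $n$ as required.
\end{proof}

\section{Construction: the covering property}\label{s:constr}

\begin{thm}\label{t:cover}
Every $x\in\Omega$ has the covering property.
\end{thm}

Fix $x\in\Omega$. We choose, in this order, a large integer $h$, a small
$\delta>0$, an integer $K$, a large level $L$ and a large multiple $M$ of $K$.
Constants written $C$, $O(\cdot)$ or $\asymp$ may depend on $x$, $h$, $\delta$,
$K$ and the primes, but not on $L$ or $M$. A constant $C_L$ may also depend
on~$L$.

\subsection{One step}
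Let $\mathcal A_i=\mathcal A(p_i,x_i\log p_i,h)$ and
$d_i=\log|\mathcal A_i|/(h\log p_i)$. By Lemma~\ref{l:words},
$$
D_h:=\sum_id_i-(r-1)\geq D(x)-o(1)\qquad\text{as }h\to\infty.
$$
Take $h$ so large that $D_h>0$, and take $K$ with $(K-1)D_h>r$. Put
$$
q_i=\Big\lfloor\frac{(1-\delta)L}{h\log p_i}\Big\rfloor,\qquad
Q_i=p_i^{hq_i}\asymp e^{(1-\delta)L}.
$$
Let $\mathcal W_i$ be the set of integers in $[0,Q_i)$ whose $q_i$ digits in
base $p_i^h$ all lie in $\mathcal A_i$. Its density is $\pi_i=Q_i^{d_i-1}$. Let
$\chi_i(z)$ be the indicator of the condition
$\lfloor z\rfloor\bmod Q_i\in\mathcal W_i$.

For a direction $\rho=(\rho_2,\dots,\rho_r)$ and an offset
$y\in\mathbb X=\prod_{i\geq2}\R/Q_i\Z$, define
$$
\mathcal N(\rho,y)=\sum_{0\leq g<e^L}\chi_1(g)\prod_{i\geq2}\chi_i(y_i+g\rho_i).
$$
Its mean over $\mathbb X$ is
\begin{equation}\label{eq:B}
B=e^L\pi_1\cdots\pi_r,\qquad\text{and}\qquad\log B\geq D_hL-O(1).
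\end{equation}
Let $\mathcal S(\rho)$ be the mean of $|\mathcal N(\rho,y)/B-1|^2$ over
$\mathbb X$. It is continuous in $\rho$.

\subsection{Most directions are regular}
Let $\varpi=(\log p_1/\log p_i)_{i\geq2}\in\T^{r-1}$, and let $\Theta$ be the
identity component of the closure of $\Z\varpi$. Each $\varpi_i$ is irrational,
so $\Theta$ projects onto every coordinate circle. Its Lie algebra is a rational
subspace, and therefore contains an integer vector $\mathbf m=(m_2,\dots,m_r)$
with no zero coordinate. The numbers
$$
\lambda_1=0,\qquad\lambda_i=-m_i\log p_i\quad(i\geq2)
$$
are distinct, because the primes are distinct. Put $\gamma=\delta/(16r)$.

\begin{lem}\label{l:var}
Let $\rho_i(s)=\rho_i^0e^{\lambda_is}$, with $\rho_i^0\in[1/p_i,1]$. Then
$\int_0^1\mathcal S(\rho(s))\,ds\leq Ce^{-4\gamma L}$.
\end{lem}

\begin{proof}
Write
$$
F(y)=\prod_{i\geq2}\frac{\chi_i(y_i)}{\pi_i}
=\sum_{\xi\in\Z^{r-1}}\widehat F(\xi)\,\ee\Big(\sum_i\frac{\xi_iy_i}{Q_i}\Big),
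\qquad
F_\rho(y)=\frac1{|\mathcal W_1|}\sum_{g\in\mathcal W_1}F(y+g\rho).
$$
We first bound $F_\rho$ for $\rho=\rho(s)$. Let $A_i$ be the set of points of
$\T$ whose digits in base $p_i^h$ all lie in $\mathcal A_i$. It has dimension
$d_i$. If $g\in\mathcal W_1$ and $F(y+g\rho)\neq0$, then $v=g/Q_1$ is within
$1/Q_1$ of $A_1$, and $y_i/Q_i+(\rho_iQ_1/Q_i)v$ is within $1/Q_i$ of $A_i$. By
Lemma~\ref{l:tube} there are at most $CQ_1^{D_h+4\gamma}$ such $g$. Also
$|\mathcal W_1|\pi_2\cdots\pi_r\asymp Q_1^{D_h}$, and $F_\rho$ has mean one.
Hence
\begin{equation}\label{eq:flat}
\|F_\rho\|_2^2\leq\|F_\rho\|_\infty\leq Ce^{4\gamma L}.
\end{equation}

Let $G=e^L/Q_1$, which is an integer with $G\geq e^{\delta L}$. Define
$$
\omega_\xi(s)=\sum_{i\geq2}\frac{Q_1}{Q_i}\xi_i\rho_i(s),\quad
\phi(\omega)=\frac1{|\mathcal W_1|}\sum_{g\in\mathcal W_1}\ee\Big(\frac{g\omega}{Q_1}\Big),\quad
\mathcal D_G(\omega)=\frac1G\sum_{0\leq j<G}\ee(j\omega).
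$$
Splitting the variable in $\mathcal N$ as $g+jQ_1$, Parseval's identity gives
\begin{equation}\label{eq:pars}
\mathcal S(\rho(s))=\sum_{\xi\neq0}|\widehat F(\xi)|^2\,
|\phi(\omega_\xi(s))|^2\,|\mathcal D_G(\omega_\xi(s))|^2.
\end{equation}
Set $\Psi(\omega)=\sup_{|z|\leq1}|\phi(\omega+z)|^2$, so that
$\Psi(\omega)\leq C\int_{-1}^1(|\phi|^2+|\phi'|^2)(\omega+z)\,dz$. For fixed
$z$, the numbers $\widehat F(\xi)\phi(\omega_\xi+z)$ are the Fourier
coefficients of the function obtained from $F_\rho$ by inserting the weight
$\ee(gz/Q_1)$ in its defining sum. That function is bounded pointwise by
$F_\rho$. The same holds for $\phi'$, up to a factor $2\pi$. So~\eqref{eq:flat}
yields
\begin{equation}\label{eq:Psi}
\sum_\xi|\widehat F(\xi)|^2\,\Psi(\omega_\xi(s))\leq Ce^{4\gamma L}.
\end{equation}

Fix $\xi\neq0$. The functions $e^{\lambda_is}$ are linearly independent and
$Q_1/Q_i\asymp1$. Thus the oscillation of $\omega_\xi$ on $[0,1]$ is at least a
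constant $c_0\in(0,1/2]$, independent of $\xi$, $\rho^0$ and $L$. Divide $[0,1]$
into intervals $\Delta$ on which the oscillation lies between $c_0$ and $2c_0$.
For every integer $z$ we have $\sup_\Delta|\omega_\xi-z|\geq c_0/2$, and at most
three integers come within $1/2$ of $\omega_\xi(\Delta)$. By~\eqref{eq:TN}, the
set of $s\in\Delta$ with $\|\omega_\xi(s)\|\leq G^{-1/2}$ has measure at most
$CG^{-1/(2r)}|\Delta|$. Elsewhere $|\mathcal D_G|^2\leq1/G$. Since
$\sup_\Delta|\phi\circ\omega_\xi|^2\leq\inf_\Delta\Psi\circ\omega_\xi$, we get
$$
\int_\Delta|\phi(\omega_\xi)|^2|\mathcal D_G(\omega_\xi)|^2\,ds
\leq CG^{-1/(2r)}\int_\Delta\Psi(\omega_\xi)\,ds.
$$
Sum over $\Delta$ and $\xi$, and use~\eqref{eq:pars}, \eqref{eq:Psi} and
$G^{-1/(2r)}\leq e^{-8\gamma L}$.
\end{proof}

Now consider a node of level $t_0\geq ML$, which we call the root. For
$0\leq k\leq M$ put
$$
t_k=t_0-kL,\qquad J_{i,k}=\lceil t_k/\log p_i\rceil,\qquad
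\rho_{i,k}=e^{t_k}p_i^{-J_{i,k}}\in(1/p_i,1].
$$
Notice that $\rho_{1,k}=1$. Write $\rho_k=(\rho_{i,k})_{i\geq2}$. We say that the
step $k\geq1$ is \emph{regular} if $\mathcal S(\rho_k)<e^{-2\gamma L}$.

\begin{lem}\label{l:reg}
If $L$ is large and $M\geq M_0(L)$, then at most $2e^{-\gamma L}M$ of the steps
$1,\dots,M$ are not regular, whatever $t_0$ is.
\end{lem}

\begin{proof}
We have $\rho_{i,k}=p_i^{-\theta_{i,k}}$, where
$\theta_k\in[0,1)^{r-1}\simeq\T^{r-1}$ is an orbit of the rotation by
$(L/\log p_1)\varpi$. Let $\Theta_L\supset\Theta$ be the closed group generated
by this vector. Let $\mathcal E$ be the set of $\theta$ for which
$\mathcal S((p_i^{-\theta_i})_i)\geq e^{-2\gamma L}$, together with the faces
$\theta_i=0$. This set is closed in $\T^{r-1}$.

The faces cut a loop $\theta+s\mathbf m$, $0\leq s\leq1$, into a bounded number
of arcs, and Lemma~\ref{l:var} applies to each arc. So the loop spends a time at
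most $Ce^{-2\gamma L}\leq e^{-\gamma L}$ in $\mathcal E$. The Haar measure of a
coset of $\Theta_L$ is invariant under motion along these loops. Hence it gives
$\mathcal E$ mass at most $e^{-\gamma L}$.

Any weak limit of empirical measures of orbit segments of growing length is
invariant and carried by one coset. It is therefore the Haar measure of that
coset. As $\mathcal E$ is closed, the lemma follows.
\end{proof}

\subsection{The tree}
Let $\Gamma=\prod_{i\geq2}\Z/Q_i\Z$. An element $y\in\Gamma$ is \emph{rich} at
step $k$ if $\mathcal N(\rho_k,y')\geq B/2$ for some $y'\in y+[0,1)^{r-1}$.
Otherwise it is \emph{poor}. Rich elements exist, since $B$ is the mean of
$\mathcal N$. By Chebyshev's inequality, at a regular step the proportion of
poor elements is at most $4e^{-2\gamma L}\leq e^{-\gamma L}$.

For each $k$ choose a list $\mathcal T_k\subset\Gamma$, containing $0$, such that
$y+\mathcal T_k$ contains a rich element for every $y$. If $k$ is not regular,
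take $\mathcal T_k=\Gamma$. If $k$ is regular, we can arrange that
$$
|\mathcal T_k|\leq\lceil r/\gamma\rceil+1
$$
by the random translation argument of Rogers~\cite{Ro}. Indeed,
$\lceil r/\gamma\rceil$ independent uniform translations all fail for a given
$y$ with probability at most $e^{-rL}$, while $|\Gamma|\leq e^{(r-1)L}$.

For every pair $(k,y)$ fix the following data:
\begin{enumerate}[leftmargin=0.6cm]
\item[-] an element $\tau\in\mathcal T_k$ such that $y+\tau$ is rich, with
$\tau=0$ if $y$ is rich;
\item[-] a point $y'\in y+\tau+[0,1)^{r-1}$ with $\mathcal N(\rho_k,y')\geq B/2$;
\item[-] a set $\mathcal G(k,y)$ of exactly $\lceil B/2\rceil$ of the integers
$g$ counted by $\mathcal N(\rho_k,y')$.
\end{enumerate}

We grow a tree from the root. A node of level $t_{k-1}$ with left endpoint $u_0$
has the offset $y\in\Gamma$ given by
$y_i=\lfloor u_0/p_i^{J_{i,k}}\rfloor\bmod Q_i$. Its children are the nodes
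$$
[u_0+ge^{t_k},\,u_0+(g+1)e^{t_k}),\qquad g\in\mathcal G(k,y).
$$
There are $\lceil B/2\rceil^M$ leaves, of level $t_M$. The step $k$ is
\emph{faulty} for a leaf if its ancestor of level $t_{k-1}$ has a poor offset.

Let $u$ belong to the child with index $g$. Then
\begin{equation}\label{eq:child}
\lfloor u/p_i^{J_{i,k}}\rfloor
=\lfloor u_0/p_i^{J_{i,k}}\rfloor+\lfloor g\rho_{i,k}\rfloor+\epsilon,
\qquad\epsilon\in\{0,1,2\}.
\end{equation}
Compare this with $\lfloor y_i'+g\rho_{i,k}\rfloor$, which lies in $\mathcal W_i$
modulo $Q_i$. We obtain
\begin{equation}\label{eq:word}
\lfloor u/p_i^{J_{i,k}}\rfloor\equiv w-\tau_i+\epsilon'\pmod{Q_i},\qquad
w\in\mathcal W_i,\quad\epsilon'\in\{-1,0,1,2\}.
\end{equation}
This holds for $i=1$ too, with $\tau_1=\epsilon'=0$.

\subsection{Most leaves have few faulty steps}

\begin{prop}\label{p:few}
If $L$ is large and $M\geq M_1(L)$, then at least half of the leaves have fewer
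than $\delta M$ steps that are both regular and faulty.
\end{prop}

\begin{proof}
Fix a residue class $\mathcal R\subset\{1,\dots,M\}$ modulo $K$, and a set
$\mathcal F\subset\mathcal R$ of regular steps with
$|\mathcal F|\geq\delta M/K$. We bound the number of leaves for which all steps
in $\mathcal F$ are faulty. Any leaf with at least $\delta M$ regular faulty
steps is counted for some pair $(\mathcal R,\mathcal F)$, and there are at most
$K2^M$ such pairs.

Let $u$ be the left endpoint of a leaf. Put $\ell_{i,k}=J_{i,k-1}-J_{i,k}$ and
$$
a_{i,k}=\lfloor u/p_i^{J_{i,k}}\rfloor\bmod p_i^{\ell_{i,k}}.
$$
This is a base $p_i$ word, whose length is $\ell_i=\lfloor L/\log p_i\rfloor$ or
$\ell_i+1$. Call a word of one of these two lengths \emph{allowed} if its residue
modulo $Q_i$ lies in $\mathcal W_i$. We write
$$
a_{i,k}=a'_{i,k}+z_{i,k}
$$
as follows. For $k\in\mathcal R$ take $a'_{i,k}=0$. For $k\notin\mathcal R$, let
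$a'_{i,k}$ be the allowed word obtained by replacing the residue of $a_{i,k}$
modulo $Q_i$ with the word $w$ of~\eqref{eq:word}. The array $(z_{i,k})$ is the
\emph{type} of the leaf.

\smallskip\noindent\emph{The number of types.}
If $k\notin\mathcal R$, then $|z_{i,k}|<Q_i$ and
$z_{i,k}\equiv\epsilon'-\tau_i\pmod{Q_i}$. So the column $(z_{i,k})_i$ has at
most $8^r|\mathcal T_k|$ values. This is at most $C$ for a regular step, and at
most $Ce^{rL}$ for any step.

If $k\in\mathcal R$, the column is $(a_{i,k})_i$. Consider the residues
$$
\lfloor u_0/p_i^{J_{i,k}}\rfloor\bmod p_i^{\ell_{i,k}},\qquad i\geq2,
$$
where $u_0$ is the left endpoint of the ancestor of level $t_{k-1}$. They take
at most $Ce^{(r-1)L}$ values, and they determine the offset $y$. Given them,
there are $\lceil B/2\rceil$ choices of $a_{1,k}=g$. By~\eqref{eq:child}, there
are then at most three choices of each other $a_{i,k}$. So the column has at
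most $CBe^{(r-1)L}$ values. If $k\in\mathcal F$, the offset is poor, and this
bound improves by a factor $e^{-\gamma L}$.

Lemma~\ref{l:reg} shows that the irregular steps contribute at most
$\exp(2rLe^{-\gamma L}M)\leq C^M$. Altogether the number of types is at most
\begin{equation}\label{eq:types}
C^M\,\big(Be^{(r-1)L}\big)^{M/K}\,e^{-\gamma\delta LM/K}.
\end{equation}

\smallskip\noindent\emph{The number of leaves of one type.}
Consider the concatenations of $K-1$ allowed words followed by a zero word of
length $\ell_i$ or $\ell_i+1$. There are at most $(Ce^L\pi_i)^{K-1}$ of them,
each of length at least $K\ell_i$. Let $A_i'\subset\T$ consist of the points
with a base $p_i$ expansion that is a tail of an infinite sequence of such
concatenations. This set is a finite union of affine copies of a self-similar
set. It is closed and invariant under multiplication by $p_i$, and
$$
\dim_HA_i'\leq\Big(1-\frac1K\Big)\Big(1+\frac{\log\pi_i}L\Big)+\frac CL.
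$$
Consequently
$$
\sum_i\dim_HA_i'-(r-1)\leq s_0+\frac CL,\qquad
s_0=\frac1K\Big((K-1)\frac{\log B}L-(r-1)\Big).
$$
For large $L$ we have $s_0>0$, by~\eqref{eq:B} and the choice of $K$.

Let $u_*$ be the left endpoint of the root, and write $u=u_*+ve^{t_0}$. Modulo
one,
$$
\frac{u_*}{p_i^{J_{i,0}}}+\rho_{i,0}v
=\sum_{k=1}^Ma'_{i,k}\,p_i^{J_{i,k}-J_{i,0}}
+\sum_{k=1}^Mz_{i,k}\,p_i^{J_{i,k}-J_{i,0}}+O(e^{-ML}).
$$
The first sum is within $O(e^{-ML})$ of $A_i'$. The second depends only on the
type. Distinct leaves give values of $v\in[0,1]$ at distance at least $e^{-ML}$.
By Lemma~\ref{l:tube}, the number of leaves of a given type is at most
\begin{equation}\label{eq:onetype}
C_L\,e^{(s_0L+C)M}=C_L\,e^{CM}B^{M(1-1/K)}e^{-(r-1)LM/K}.
\end{equation}

Multiply~\eqref{eq:types} and~\eqref{eq:onetype}, and sum over
$(\mathcal R,\mathcal F)$. The number of leaves with at least $\delta M$ regular
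faulty steps is at most
$$
C_L\,\big(Ce^{-\gamma\delta L/K}\big)^MB^M.
$$
Here $C$ does not depend on $L$. Take $L$ with $Ce^{-\gamma\delta L/K}\leq1/4$.
For large $M$, the bound is then less than $\frac12(B/2)^M$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:cover}}
Take $L$ so large that also $2e^{-\gamma L}\leq\delta$. By Lemma~\ref{l:reg},
Proposition~\ref{p:few} and~\eqref{eq:B}, at least
$\frac12(B/2)^M\geq e^{(D_hL-C)M}$ leaves have at most $2\delta M$ faulty steps.

Let $u$ be any point of such a leaf, and let $k$ be a step that is not faulty.
Then~\eqref{eq:word} holds with $\tau=0$. The digits of $w$ in base $p_i^h$ lie
in $[1,p_i^h-2]$, so adding $\epsilon'$ changes at most the two lowest of them.
By Lemma~\ref{l:words}, each of the others contributes exactly
$\lfloor hx_i\log p_i\rfloor$ carries. Hence
$$
\Big|\sum_{J_{i,k}<j\leq J_{i,k-1}}c_{p_i,j}(u)-x_iL\Big|
\leq C_0\Big(\delta L+\frac Lh+h\Big),
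$$
where $C_0$ depends only on the primes. At a faulty step the left side is at
most $C_0L$. Summing over $k$ and enlarging $C_0$, we get
$$
|V(u;t_M,t_0)-xML|\leq C_0\Big(\delta+\frac1h+\frac hL\Big)ML.
$$

Given $\varepsilon>0$, choose $h$, $\delta$ and $L$ so that the right side is at
most $\varepsilon ML/2$ and $D_h-C/L\geq D(x)-\varepsilon/2$. For a large level
$T\leq t_0$, take $M=K\lfloor T/(KL)\rfloor$. In each of the above leaves select
one node of level $t_0-T$. Since $0\leq T-ML<KL$, these nodes satisfy the
definition of the covering property once $T$ is large. \qed

\section{Realizations: proofs of Theorems~\ref{thmA} and~\ref{thmB}}\label{s:real}

\subsection{Proof of Theorem~\ref{thmB}}
By Theorem~\ref{t:cover}, the criterion of Theorem~\ref{t:crit} applies at every
$x\in\mathcal K$. Use it with $\varepsilon/2$, reduced if necessary. Shrink
$\eta_0$ so that $D$ varies by at most $\varepsilon/2$ on the ball of radius
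$\eta_0$ about $x$. Finitely many of these balls cover $\mathcal K$. The integers
$n$ that we obtain are multiples of $P$, so $p_i\nmid n+1$. Thus
$$
\nu_{p_i}(C_n)=\nu_{p_i}\Big(\tbinom{2n}{n}\Big)=V_{p_i}(n)=k_i.\qed
$$

\subsection{Proof of Theorem~\ref{thmA}}
Given $k$, define $N$ by $\log N=2\max_ik_i\log p_i$, and put $x=k/\log N$. The
numbers $f_i=x_i\log p_i$ lie in $[\varepsilon',1/2]$, where $\varepsilon'>0$
depends only on $\varepsilon$ and the primes. At least one of them equals $1/2$.
These conditions define a compact set $\mathcal K$. By Theorem~\ref{thmB}, it
suffices to show that $D>0$ on $\mathcal K$.

A prime with $f_i=1/2$ has codimension zero. If $r=2$, the other prime has
codimension at most $1-2\varepsilon'$ by~\eqref{eq:convex}. If all the primes are
odd and $r\leq4$, at most three of them contribute. We have
$$
\kappa_3(0)<0.37,\qquad\kappa_5(0)<0.32,\qquad
\kappa_p(0)<0.29\quad\text{for }p\geq7,
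$$
where for $p\geq11$ we use $\kappa_p(0)<\log2/\log11$. So the sum of the
codimensions is less than $0.98$. \qed

\smallskip
For the primes $2,3,5,7$ take $x=(\frac12,\frac12,\frac12,\frac12)$. All the
$f_i=\frac12\log p_i$ are less than $1$, and~\eqref{eq:convex} gives
$$
1-D(x)\leq\sum_i|1-\log p_i|\,\kappa_{p_i}(0)<0.82.
$$
Theorem~\ref{thmB} with $N=e^{2j}$ then shows that, for every large $j$, some
$C_n$ is exactly divisible by $210^j$.

\appendix
\section{Proof of the local limit theorem}

We prove Theorem~\ref{thmC}. Constants depend only on the primes and on $c_*$,
unless stated otherwise. All estimates are uniform in $I$.

\subsection{Correlations between two bases}
Let $\psi(z)=\mathbf 1[\{z\}\geq1/2]-1/2$ and $g=t^{1/3}$.

\begin{lem}\label{l:cross}
Let $p\neq q$ be two of the primes, and let $J$ be an interval. Let $j$ and $k$
range over subsets of $[1,2t]$ on which $p^j,q^k\leq Ce^{-g}|J|$. Then,
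uniformly,
$$
\sum_{j,k}\Big|\frac1{|J|}\int_J\psi(u/p^j)\psi(u/q^k)\,du\Big|=o(t).
$$
\end{lem}

\begin{proof}
Suppose that $p^j\leq q^k$. The second factor is constant on each of
$O(|J|/q^k)$ intervals, and the integral of the first over any interval is
$O(p^j)$. So the term is $O(p^j/q^k)$. By symmetry, the pairs with
$|j\log p-k\log q|>R$ contribute $O(te^{-R})$.

There are $O(Rt)$ remaining pairs. Approximate $\psi$ within $\eta$ in $L^2(\T)$
by a trigonometric polynomial of mean zero. This changes the sum by
$O(R\eta t)$. Each term becomes a finite combination of averages of
$\ee(u(a/p^j+a'/q^k))$, with $a,a'$ in a fixed finite set of nonzero integers.
Such an average is $O(e^{-g/2})$, unless $|a+a'p^j/q^k|<e^{-g/2}$. In that case
$j\log p/\log q$ is within $o(1)$ of a fixed finite subset of $\T$. As
$\log p/\log q$ is irrational, this happens for $o(t)$ values of $j$. Let
$t\to\infty$, then $\eta\to0$, and then $R\to\infty$.
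\end{proof}

\subsection{The central limit}

\begin{lem}\label{l:clt}
For each fixed $\zeta\in\R^r$,
$$
\E\exp\big(i\zeta\cdot(Y-t\mu)/\sqrt t\big)\longrightarrow e^{-s^2/2},
\qquad s^2=\sum_i\zeta_i^2\sigma_i^2.
$$
\end{lem}

\begin{proof}
Constants may depend on $\zeta$ in this proof. Let $u$ be uniform on $[n,n+P)$.
Then $u$ is uniform on an interval $I^+$ of length $|I|+O(1)$. By~\eqref{C2},
outside an event of probability $o(1)$ we have $c_{p_i,j}(u)=c_{p_i,j}(n)$
whenever $j\log p_i>2g$.

Fix an integer $K$, and put $t_k=t(1-k/K)$. For $0\leq k<K$ let
$$
X_k=\sum_i\zeta_i\sum_{t_{k+1}+2g<j\log p_i\leq t_k-g}\psi(u/p_i^j).
$$
Outside the same event, $\zeta\cdot(Y-t\mu)=\sum_kX_k+O(Kg)$, and
$Kg=o(\sqrt t)$. By repeated bisection of $I^+$ form nested partitions
$\mathcal P_k$ into intervals of length $\asymp e^{t_k}$, with
$\mathcal P_0=\{I^+\}$.

Condition on $u\in J$, where $J\in\mathcal P_k$. The inner sum for $p=p_i$ is
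periodic in $u$, with period $O(e^{-g}|J|)$. Over a full period, \eqref{C1} shows
that its terms form a stationary two-state Markov chain. This chain has mean
zero and covariances $\frac14((\alpha_p-\beta_p)/p)^{|j-j'|}$. A sum of $l$
consecutive terms therefore has variance $l\alpha_p/(4\beta_p)+O(1)$ and fourth
moment $O(l^2)$. Together with Lemma~\ref{l:cross}, this gives
$$
\E(X_k\mid J)=o(1),\qquad\E(X_k^2\mid J)=s^2t/K+o(t),\qquad
\E(X_k^4\mid J)=O(t^2/K^2).
$$
Hence
$$
\E\big(e^{iX_k/\sqrt t}\mid J\big)=1-\frac{s^2}{2K}+O(K^{-3/2})+o(1).
$$
By~\eqref{C2}, $X_k$ is constant on all but a proportion $o(1)$ of the elements
of $\mathcal P_{k+1}$ inside $J$. So we may replace it by its value at the left
endpoint of the element containing $u$. Successive conditioning now shows that
the characteristic function equals
$$
\Big(1-\frac{s^2}{2K}\Big)^K+O(K^{-1/2})+o(1).
$$
Let $t\to\infty$ and then $K\to\infty$.
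\end{proof}

\subsection{Decay of the characteristic function}

\begin{lem}\label{l:gel}
Fix one of the primes $p$. Let $R\geq2$, $p^J\geq R^2$ and
$\varphi(n)=\ee(\theta\sum_{j=1}^Jc_{p,j}(n))$, extended to $\Z$ with period
$p^J$. There is $c>0$ such that, for all real $\theta$ and $z$ and all integers
$n_0$,
$$
\Big|\frac1{2R}\sum_{0\leq a<2R}\varphi(n_0+a)\,\ee(az)\Big|
\leq CR^{-c\|\theta\|^2}.
$$
\end{lem}

\begin{proof}
Choose $l$ with $p^l\asymp\sqrt R$. Up to an error $O(R^{-1/2})$, it suffices to
bound the average over a block in which the lowest $l$ digits are independent
and uniform and the others are fixed. Form $\lfloor l/4\rfloor$ groups of four
consecutive digits. Call a group \emph{open} if its first and last digits are
zero. This happens independently, with probability $p^{-2}$.

Condition on all digits except the two middle digits of the open groups.
By~\eqref{C1}, the middle digits of an open group form a number $w<p^2$ that
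contributes $V_p(w)$ carries and affects no other carry. So the conditional
average factors, and each open group gives a factor
$$
p^{-2}\sum_{0\leq w<p^2}\ee(\vartheta(w)),\qquad
\vartheta(w)=\theta V_p(w)+wz',
$$
for some real $z'$. Take $(w_1,w_2,w_3)=(1,\frac{p-1}2,\frac{p+1}2)$ for odd
$p$, and $(1,1,2)$ for $p=2$. Then $w_1+w_2=w_3$ and
$V_p(w_1)+V_p(w_2)-V_p(w_3)=\pm1$. Hence some $w_j$ has
$\|\vartheta(w_j)\|\geq\|\theta\|/3$, whereas $\vartheta(0)=0$. The factor thus
has modulus at most $1-c'\|\theta\|^2$. Averaging over the set of open groups
gives the bound $(1-c'p^{-2}\|\theta\|^2)^{\lfloor l/4\rfloor}$.
\end{proof}

\begin{lem}\label{l:decay}
There is $c>0$ such that
$|\E\,\ee(\theta\cdot Y)|\leq C\exp(-ct\max_i\|\theta_i\|^2)$ for all
$\theta\in\R^r$.
\end{lem}

\begin{proof}
Detecting the condition $P\mid n$ by additive characters, it suffices to bound
$$
S=\frac1{|I|}\sum_{n\in I}\ee(zn+\theta\cdot Y(n))
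$$
uniformly in $z$. Let $R=\lfloor e^{t/(2r+2)}\rfloor$. Choose $J_i$ with
$R^2\leq p_i^{J_i}<p_iR^2$. Let $\varphi_i$ be the function of
Lemma~\ref{l:gel} for $p_i$, $J_i$ and $\theta_i$. Let $\gamma_i(d)$ be the mean
of $\varphi_i(n+d)\overline{\varphi_i(n)}$ over a period.

For $|d|<R$, \eqref{C2} shows that the carries with $j>J_i$ agree at $n$ and at
$n+d$, except for a proportion $O(1/R)$ of the $n\in I$. The periods $p_i^{J_i}$
are coprime, and their product is $O(|I|/R)$. Van der Corput's inequality and
the Chinese remainder theorem therefore give
\begin{equation}\label{eq:vdc}
|S|^2\leq\frac CR\sum_{|d|<R}\prod_i|\gamma_i(d)|+\frac CR.
\end{equation}

Fix $i$ and put $Q=p_i^{J_i}$. We have $\gamma_i(d)=\sum_{a\bmod Q}m_a\ee(ad/Q)$,
where the numbers $m_a=|\widehat\varphi_i(a)|^2$ sum to one. Let
$\mathcal D(z)=\frac1{2R}\sum_{0\leq j<2R}\ee(jz)$. Comparison with the Fej\'er
kernel gives
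$$
\frac1R\sum_{|d|<R}|\gamma_i(d)|^2
\leq4\sum_{a,a'}m_am_{a'}\Big|\mathcal D\Big(\frac{a-a'}Q\Big)\Big|^2
\leq4\sup_z\sum_am_a\Big|\mathcal D\Big(\frac aQ+z\Big)\Big|^2.
$$
By Parseval's identity, the last sum is the mean over $n_0\bmod Q$ of the square
of the quantity in Lemma~\ref{l:gel}. So it is at most
$CR^{-2c\|\theta_i\|^2}$. Insert this in~\eqref{eq:vdc}, using the
Cauchy--Schwarz inequality and $|\gamma_j|\leq1$ for $j\neq i$. Since $i$ is
arbitrary and $\log R\asymp t$, the lemma follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thmC}}
Let $\Phi(\zeta)$ be the characteristic function in Lemma~\ref{l:clt}. Fourier
inversion gives
$$
t^{r/2}\,\mathbb P(Y=v)=\frac1{(2\pi)^r}\int_{|\zeta|\leq\pi\sqrt t}
\Phi(\zeta)\exp\big(-i\zeta\cdot(v-t\mu)/\sqrt t\big)\,d\zeta.
$$
By Lemma~\ref{l:decay}, $|\Phi(\zeta)|\leq Ce^{-c|\zeta|^2}$ on this domain. By
Lemma~\ref{l:clt} and dominated convergence, the restriction of $\Phi$ to the
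domain tends to $\exp(-\frac12\sum\sigma_i^2\zeta_i^2)$ in $L^1(\R^r)$, along any
choice of the intervals $I$. This gives the stated formula, uniformly in $I$
and~$v$. \qed

\end{document}
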